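\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A necessary and sufficient condition for singleton attractors\\ of rough differential equations}
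\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider dissipative differential equations driven by a fractional Brownian motion with Hurst exponent $H\in(\frac13,1)$, with additive or multiplicative noise of arbitrary size. We assume that some constant control turns the drift into a global sink, and that a bracket condition holds at this sink. We prove that the global pullback attractor is a singleton if and only if the top Lyapunov exponent is less than or equal to zero. The main point is the critical case of a vanishing exponent, where the linearization gives no exponential contraction. To our knowledge this case is new for Brownian noise as well.
\end{abstract}

\section{Introduction}

We study the long time behavior of the rough differential equation
\begin{equation}\label{rde}
dy_t=b(y_t)\,dt+g(y_t)\,dB_t,\qquad y_0\in\R^d,
\end{equation}
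where $B$ is a two-sided $m$-dimensional fractional Brownian motion with Hurst exponent $H\in(\frac13,1)$, lifted canonically to a rough path. For $H=\frac12$ this is a Stratonovich equation. If $b$ is dissipative, \eqref{rde} generates a random dynamical system with a pullback attractor $\cA(\omega)$. The basic question is whether $\cA(\omega)$ is a single point, that is, whether the noise alone determines the state in the long run.

Duc \cite{duc19} proves that it is when $b(y)=Ay+f(y)$ is contracting and $g$ has a small Lipschitz constant; see also \cite{duc22}. Beyond this perturbative regime one expects the top Lyapunov exponent $\lambda_1$ to decide. For white noise, Flandoli, Gess and Scheutzow \cite{fgs} obtain singleton attractors from asymptotic stability, which follows from $\lambda_1<0$, together with irreducibility and contraction on large sets. For additive fractional noise, Blessing Neam\c tu and Ghani Varzaneh \cite{bgv} show that the invariant measure is a random Dirac measure when the noise is strong, in a regime where $\lambda_1<0$. These arguments start from a stable neighborhood of a trajectory, and so do not reach the threshold $\lambda_1=0$.

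The closest result at the threshold that we know is due to Baxendale \cite{bax}. For nondegenerate Brownian flows on a compact manifold, the invariant random measure is a Dirac measure exactly when $\lambda_1\le0$. The proof studies the two-point Markov process. It does not concern the attractor of sets, and there is no such Markov process when $H\ne\frac12$. Our aim is to prove that $\lambda_1\le0$ is the exact criterion for the attractor of \eqref{rde}.

\subsubsection*{Assumptions and main results}

Let $g_1,\dots,g_m$ be the columns of $g$. Let $\cL$ be the linear span of all Lie brackets of length at least two of $b,g_1,\dots,g_m$. We assume the following.

\medskip
(${\bf H}_1$) $g\in C_b^\infty$, $b$ is smooth, and $b,Db,D^2b$ grow at most polynomially. There are $c_0,C_0>0$ such that
\[
\langle y,b(y)\rangle\le C_0-c_0|y|^2-c_0|y|^\iota|b(y)|,\qquad y\in\R^d,
\]
where $\iota=1$. If $g$ is constant, $\iota=0$ is allowed.

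\medskip
(${\bf H}_2$) For some $v\in\R^m$, the equation $\dot y=b(y)+g(y)v$ has an equilibrium $y^*$ which attracts every point and at which all eigenvalues of the Jacobian have negative real parts.

\medskip
(${\bf H}_3$) The pairs $(V(y^*),DV(y^*))$, $V\in\cL$, span $\R^d\times\R^{d\times d}$.

\medskip
The inequality in (${\bf H}_1$) holds for every dissipative drift of linear growth. The contracting drifts of \cite{duc19} satisfy (${\bf H}_2$) with $v=0$, but the drift itself need not be contracting: the stochastic Hopf equation satisfies all three assumptions, whatever its shear (Remark \ref{examples}). An invariant measure $(\mu_\omega)$ is called \emph{adapted} if $\mu_\omega$ depends only on the noise before time $0$. These are the measures that describe stationary solutions in the sense of Hairer \cite{hairer}.

\begin{theorem}\label{main}
Assume $({\bf H}_1)$--$({\bf H}_3)$. Then \eqref{rde} has a pullback attractor $\cA$ and exactly one adapted invariant measure, which is ergodic. Let $\lambda_1$ be its top Lyapunov exponent.

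(i) If $\lambda_1\le0$, then $\cA(\omega)=\{a(\omega)\}$ is almost surely a singleton. Every bounded set converges to $a$ almost surely in the pullback sense, and in probability in the forward sense.

(ii) If $\lambda_1>0$, then $\cA(\omega)$ is almost surely a compact connected set with more than one point.
\end{theorem}

Uniqueness results of this type go back to \cite{hairer,hp}, and (ii) follows from the unstable manifold theorem. The substance of the theorem is (i), above all for $\lambda_1=0$. One consequence is that a nontrivial attractor cannot appear with positive size when the exponent crosses zero (Corollary \ref{cont}).

The proof of (i) is based on records. Going backwards in time, the logarithm of the norm of the derivative behaves like a random walk. If the attractor is very small at a time when this walk attains a new minimum, then the linearization stays valid up to time $0$. Along a sequence of horizons $N$, the number of such times is at least a power of $N$. However, ``very small'' means $\exp(-(\log N)^C)$, and contracting the attractor that much by prescribing the noise is too costly. We therefore use the records twice: first to lower this cost, and then to show that the contraction takes place. We must also show that the records do not all fall at times when the memory of the noise is unfavorable. Ladder times were used for critical affine recursions in \cite{bbe}, and running extrema for persistence of fractional Brownian motion in \cite{molchan}.

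Section 2 contains the solution estimates and a decomposition of the noise. In Section 3 we construct the attractor and a regeneration structure (Subsections 3.1 and 3.2), study the growth of the derivative (Subsection 3.3), and prove Theorem \ref{main} (Subsection 3.4).

\section{Rough equations and fractional noise}

Fix $\alpha\in(\frac13,H\wedge\frac12)$. For a geometric rough path $\bx=(x,\mathbb X)$ on a unit interval, put $\|\bx\|=\|x\|_\alpha+\|\mathbb X\|_{2\alpha}^{1/2}$. We write $\bx+h$ for its translation by a Lipschitz path $h$. We use three facts on the lift $\bB$ of $B$, for which see \cite[Chapter 15]{fv}. It is the limit in probability of the lifts of the dyadic linear interpolations of $B$. The norm $\|\bB\|$ has Gaussian tails. Finally, $\bP(\|\bB-h\|<\eta)>0$ for all $\eta>0$ and all piecewise linear $h$.

Closed balls are denoted by $\cB(y,r)$. The constants $c,C>0$ may change from line to line. Assumptions (${\bf H}_1$)--(${\bf H}_3$) are in force throughout.

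\subsection{Solution estimates}

The first lemma uses the flow transformation of \cite{rs,duc22}.

\begin{lemma}\label{est}
For every $\bx$ on $[0,1]$, the equation $dy=b(y)dt+g(y)d\bx$ has a unique solution $\varphi_t(\bx,y)$. It is smooth and injective in $y$, and for $t\in[0,1]$
\begin{align}
|\varphi_t(\bx,y)|&\le e^{-ct}|y|+C(1+\|\bx\|^{1/\alpha}),\label{est1}\\
\log\max\big\{\|D\varphi_t\|,\|(D\varphi_t)^{-1}\|,\|D^2\varphi_t\|\big\}&\le C(1+|y|+\|\bx\|)^C.\label{est2}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. Divide $[0,1]$ into at most $C(1+\|\bx\|^{1/\alpha})$ intervals on each of which the flow $\psi$ of $dy=g(y)d\bx$ satisfies $|\psi(z)-z|\le\eta$ and $\|(D\psi)^{\pm1}-I\|\le\eta$, with second and third derivatives bounded by one \cite[Chapter 11]{fv}. On such an interval $y=\psi(z)$, where $\dot z=D\psi(z)^{-1}b(y)$. Hence
\[
\langle z,\dot z\rangle\le\langle y,b(y)\rangle+\eta|b(y)|+\eta|z||b(y)|,
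\]
and the last term is absent if $g$ is constant. For small $\eta$, (${\bf H}_1$) gives $\langle z,\dot z\rangle\le C-c|z|^2$. Thus $w=(1+|y|^2)^{1/2}$ satisfies $w_t\le e^{-c(t-s)}w_s+C$ on each interval, which proves global existence and \eqref{est1}. The first two derivatives of the vector field for $z$ are bounded by a power of $2+|y|$. Gronwall's lemma and the chain rule give \eqref{est2}.
\end{proof}

By \eqref{est1} we may cut off $b$ in all local questions. So the standard results on continuous dependence on $\bx$, and on smooth dependence on initial data and parameters, apply.

Given $\eta>0$, call a unit interval \emph{quiet} if on it $\|\bx-h_v\|\le\eta$, where $h_v(t)=vt$.

\begin{lemma}\label{quiet}
For every $\delta>0$ there are $\eta,c,C>0$ with the following property. If $r\ge1$, then the solution map over $t\ge C\log(2r)$ consecutive quiet intervals sends $\cB(0,r)$ to a subset of $\cB(y^*,\delta)$ of diameter at most $e^{-ct}$.
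\end{lemma}

\begin{proof}
By \eqref{est1}, the ball enters a fixed ball $\cB(0,r_0)$ after $O(\log 2r)$ steps. By (${\bf H}_2$), there is a Euclidean norm and a small ball $O\subset\cB(y^*,\delta)$ for this norm, centered at $y^*$, on which the time-one map of $\dot y=b+gv$ has derivative of norm less than one. By compactness, some iterate of this map sends $\cB(0,r_0)$ into the interior of $O$. These properties, and the fact that $O$ is mapped into its interior, persist for quiet noise if $\eta$ is small.
\end{proof}

\subsection{Steering the derivative}

Put $\Phi(\bx,y)=(\varphi_1(\bx,y),D\varphi_1(\bx,y))\in\R^d\times GL_d(\R)$. The next proof is the maximal rank argument of geometric control theory \cite{sj}.

\begin{lemma}\label{steer}
There are a piecewise linear path $h^*$ and $e_1,\dots,e_q\in C_c^\infty((0,1),\R^m)$ such that $a\mapsto\Phi(h^*+a\cdot e,y^*)$ is a submersion at $a=0$, where $a\cdot e=\sum a_ie_i$.
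\end{lemma}

\begin{proof}
Lift each vector field to $\hat V(y,M)=(V(y),DV(y)M)$; this commutes with brackets. For a control $h$, let $z_t$ solve the lifted equation from $z_0=(y^*,I)$, and let $J_t$ be the derivative of the lifted flow at $z_0$. The derivative of $z_1$ in a direction $e$ is $J_1\int_0^1\sum_iJ_t^{-1}\hat g_i(z_t)\dot e^i_t\,dt$. Here $\dot e$ ranges over all test functions of mean zero. So it suffices to find $h$ for which the vectors
\begin{equation}\label{span}
J_t^{-1}\hat g_i(z_t)-\hat g_i(z_0)
\end{equation}
span the tangent space at $z_0$.

The spanning condition (${\bf H}_3$) holds in a neighborhood of $y^*$. Consider piecewise linear controls on $[0,\tau]$, $0\le\tau<1$, for which the solution at time $\tau$ lies in this neighborhood. Choose one for which the span of \eqref{span} over $t\le\tau$ has maximal dimension, and let a covector $\pi$ annihilate this span. Continue $h$ with slopes $u_1,\dots,u_k$ for short times $s_1,\dots,s_k\geq0$. By maximality, the value of $\langle\pi,J^{-1}\hat g_i(z)\rangle$ at the endpoint does not depend on the $s_j$. Differentiating in $s_k,\dots,s_1$ at zero gives $\langle\pi,J_\tau^{-1}\hat V(z_\tau)\rangle=0$ for
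\[
V=[b+gu_1,[\,\cdots[b+gu_k,g_i]\cdots]],\qquad k\ge1.
\]
These fields span $\cL$, so $\pi=0$. Any extension of $h$ to $[0,1]$ can be taken as $h^*$.
\end{proof}

\subsection{Decomposition and decoupling of the noise}

For a test function $\chi$ write $B(\chi)=\int\chi\cdot dB$. Then $\Var B(\chi)=c_H\int|\hat\chi(\tau)|^2|\tau|^{1-2H}d\tau$.

\begin{lemma}\label{decomp}
After multiplying the $e_i$ by a small constant, we can realize $B$ as
\[
B_t=R_t+\sum_{k\in\Z}\xi_k\cdot e(t-k),
\]
where the $\xi_k$ are independent standard Gaussian vectors in $\R^q$, and $R$ is a continuous centered Gaussian process independent of them. The increments of $R$ are stationary under integer shifts, and $\frac12\Var B(\chi)\le\Var R(\chi)\le\Var B(\chi)$.
\end{lemma}

\begin{proof}
Let $h=\sum_ka_k\cdot e(\cdot-k)$ be a finite sum. By Plancherel's identity and the Cauchy--Schwarz inequality,
\[
\Big|\int\chi\cdot dh\Big|^2\le C\Var B(\chi)\int|\hat h|^2|\tau|^{1+2H}d\tau\le C\Var B(\chi)\sum_i\|e_i\|^2_{H^2}\sum_k|a_k|^2,
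\]
because the translates have disjoint supports. So for small $e_i$, the covariance form of the series in the statement is at most half that of $B$. The difference of the two forms is the covariance of a process $R$, which is continuous by Kolmogorov's criterion.
\end{proof}

On $[k,k+1]$ the rough path $\bR_k=\bB-\xi_k\cdot e$ is the limit of the lifted interpolations of $R$. It is therefore a function of the increments of $R$ on this interval. Let $\cR_I$ be the $\sigma$-field of the increments of $R$ in $I$, and put $\cR_j=\cR_{[j,\infty)}$.

We use Borell's reverse hypercontractivity \cite{borell} in the following form \cite[Theorem 1]{cdp}. Let two jointly Gaussian families satisfy $\Var(u+u')\ge\vartheta(\Var u+\Var u')$, with $0<\vartheta<1$, for all linear functionals $u$ of the first and $u'$ of the second. If $F$ and $F'$ are $[0,1]$-valued functions of the first and second family, then
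\begin{equation}\label{rh}
\E[FF']\ge(\E F^\vartheta\,\E F'^{\,\vartheta})^{1/\vartheta}\ge(\E F\,\E F')^{1/\vartheta}.
\end{equation}
The passage from finite to countable families is by martingale convergence.

\begin{lemma}\label{dec}
(i) There is $\vartheta\in(0,\frac12]$ such that \eqref{rh} holds whenever $F$ is $\cR_{(-\infty,j]}$-measurable and $F'$ is $\cR_j$-measurable. It also holds conditionally on $\cR_{j'}$, for any $j'>j$.

(ii) Let $N$ be large, and let $j,n,\ell$ be integers with $n\geq1$ and $\ell\ge n(\log N)^C$. If $0\le F\le1$ is $\cR_{[j-n,j]}$-measurable and $\E F\ge1/N$, then $\E[F|\cR_{j+\ell}]\ge\frac12\E F$ outside an event of probability $N^{-20}$.
\end{lemma}

\begin{proof}
(i) The weight $|\tau|^{1-2H}$ is a Muckenhoupt $A_2$ weight, so the Riesz projection is bounded in the corresponding $L^2$ space \cite{hmw}. Equivalently, restricting $\chi$ to a half-line multiplies $\Var B(\chi)$ by at most a constant. By Lemma \ref{decomp},
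\[
\Var R(\chi+\chi')\ge\vartheta\big(\Var R(\chi)+\Var R(\chi')\big)
\]
for $\chi$ supported before $j$ and $\chi'$ after $j$. Add to $\chi'$ a function supported after $j'$ and take the infimum over such functions. This gives the same inequality for conditional variances given $\cR_{j'}$.

(ii) We first bound the correlation between $B(\chi)$, for $\chi$ supported in $[j-n,j]$, and the increments of $B$ after $j+\ell$. By scaling, take $n=1$. Plancherel's identity gives $|\int\chi\, k|^2\le C\Var B(\chi)\|k\|^2_{C^1[j-1,j]}$ for smooth $k$. By the time-reversed representation of Mandelbrot and Van Ness \cite{mvn}, the projection of $B(\chi)$ on the increments after $j+\ell$ has variance at most
\[
C\int_{j+\ell}^\infty\Big|\int\chi(s)(u-s)^{H-3/2}ds\Big|^2du\le C\ell^{2H-2}\Var B(\chi).
\]
So in general the correlation is at most $C(n/\ell)^{1-H}$. The processes $B$ and $R$ have the same covariances across an integer, and comparable variances. Hence the correlation for $R$ is at most $\varrho=(\log N)^{-2}$, and \eqref{rh} holds with exponent $1-\varrho$. If $E$ is the exceptional event and $x=\bP(E)\,\E F$, we get $x/2\ge\E[F1_E]\ge x^{1/(1-\varrho)}$. Thus $x\le2^{1-1/\varrho}$, and the claim follows.
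\end{proof}

We apply Lemma \ref{dec} to events that are independent given $R$, taking their conditional probabilities as $F$ and $F'$. For example, the probability $\pi_t$ that $t$ given consecutive intervals are quiet satisfies $\pi_1>0$ and $\pi_{2t}\ge\pi_t^{2/\vartheta}$. Hence
\begin{equation}\label{smallball}
\pi_t\ge\exp(-Ct^C).
\end{equation}

\section{Random attractors}

\subsection{Existence of the attractor and of invariant measures}

By Lemma \ref{est} and the construction in \cite{brs}, equation \eqref{rde} generates a random dynamical system $\varphi(t,\omega)$ over the ergodic shift $\theta$ of $\bB$. With the constants of \eqref{est1}, put
\[
\rho(\omega)=2C\sum_{k\ge1}e^{-c(k-1)}\big(1+\|\bB\|^{1/\alpha}_{[-k,-k+1]}\big),\qquad\rho_k=\rho\circ\theta_k .
\]
This radius depends only on the past and has stretched exponential tails, so it is tempered. The ball $\cB(0,\rho)$ absorbs tempered sets, and $\varphi(1,\omega)$ maps it into $\cB(0,\rho_1)$. The pullback attractor \cite{ck} is therefore
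\begin{equation}\label{attr}
\cA(\omega)=\bigcap_{n\ge1}\varphi(n,\theta_{-n}\omega)\,\cB(0,\rho_{-n}).
\end{equation}
It is connected, being a decreasing intersection of compact connected sets.

A random probability measure is invariant if $\varphi(t,\omega)\mu_\omega=\mu_{\theta_t\omega}$. Every such measure is carried by $\cA$. Since $\cA$ depends only on the past, an adapted one exists \cite[Chapter 6]{crauel}. Fix one, draw $X_0$ from $\mu_\omega$, and let $(X_k)_{k\in\Z}$ be the stationary trajectory through $X_0$. We put
\[
f_k=\varphi(1,\theta_k\omega),\quad A_k=Df_k(X_k),\quad A_{i,n}=A_{n-1}\cdots A_i,\quad S_n=\log\|A_{n,0}\|\ \ (n\le0).
\]
By \eqref{est2}, $\log\|A_k^{\pm1}\|$ has moments of all orders. We adjoin $(R,\xi)$ to the probability space, conditionally independently of $X$ given $B$. The past of $B$ at time $k$ is a function of $R$ and $(\xi_i)_{i<k}$. By adaptedness, $(\xi_i)_{i\ge k}$ is thus independent of $(R,(\xi_i)_{i<k},X_k)$.

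\subsection{Regeneration}

From now on $N$ is a large integer. We denote by $L_1,L_2,\dots$ fixed powers of $\log N$, rounded up to integers, each chosen large in terms of the previous ones. Choose $L_1$ so that with probability $1-O(N^{-10})$
\begin{equation}\label{bounds}
\rho_k\le L_1\quad\text{and}\quad\|(Df_k)^{\pm1}\|,\ \|D^2f_k\|\le e^{L_1}\ \text{ on }\cB(X_k,1),\qquad-3N\le k\le0 .
\end{equation}

We now apply Nummelin's splitting \cite{nummelin} conditionally on $R$. Write $\Phi(h^*,y^*)=(y^\sharp,M^\sharp)$. By Lemma \ref{steer} and the inverse function theorem, there are $\delta,\varepsilon_0>0$ with the following property. If $\|\bx-h^*\|<\delta$ and $|y-y^*|\le\delta$, then the image of Lebesgue measure on $\{|a|<1\}$ under $a\mapsto\Phi(\bx+a\cdot e,y)$ dominates $\varepsilon_0$ times Lebesgue measure on the $\varepsilon_0$-ball around $(y^\sharp,M^\sharp)$. We define quiet intervals by Lemma \ref{quiet} with this $\delta$.

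Let $\Gamma$ be the set of $\mathbf r$ such that $\|\mathbf r+a\cdot e-h^*\|<\delta$ for some $|a|<K$. We fix $K$ so large that $\bP(\bR_0\in\Gamma)>0$. For a small fixed $\varepsilon>0$, let $\nu$ be the law of
\begin{equation}\label{nu}
\big(y^\sharp+U,\ e^{\varepsilon\zeta}(M^\sharp+U')\big),
\end{equation}
where $U$ and $U'$ are uniform on the $\varepsilon$-balls of $\R^d$ and $\R^{d\times d}$, $\zeta$ is a fair sign, and the three are independent. For $\mathbf r\in\Gamma$ and $|y-y^*|\le\delta$, the standard Gaussian measure on $\R^q$ can then be written as
\[
\gamma=\varepsilon_1\gamma_1+(1-\varepsilon_1)\gamma_0 .
\]
Here $\varepsilon_1\in(0,1)$ is fixed, $\gamma_1$ is carried by $\{|a|\le K+1\}$, and $a\mapsto\Phi(\mathbf r+a\cdot e,y)$ maps $\gamma_1$ to $\nu$. Both measures can be chosen measurably in $(\mathbf r,y)$.

Put $T=\lceil\log N\rceil$. A \emph{block} is an interval $[j,j+T]\subset[-3N,0]$ with $j\in T\Z$, and the time $k=j+T-1$ is called \emph{special}. To each special $k$ attach independent copies $U_k,U_k',\zeta_k$, a coin $\kappa_k$ with $\bP(\kappa_k=1)=\varepsilon_1$, and an auxiliary uniform variable. We generate the special $\xi_k$ successively from these variables, as follows.
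\begin{itemize}
\item If $\bR_k\in\Gamma$, $|X_k-y^*|\le\delta$ and $\kappa_k=1$, we call $k$ \emph{active}. We draw $\xi_k$ from $\gamma_1$, conditioned on $(X_{k+1},A_k)$ being equal to \eqref{nu}.
\item If only the condition on the coin fails, we draw $\xi_k$ from $\gamma_0$. In all other cases we draw it from $\gamma$. These draws use only the auxiliary variable.
\end{itemize}
This does not change the law of $(R,\xi,X)$. The \emph{primary variables} at time $k$ are those just attached if $k$ is special, and $\xi_k$ otherwise. The construction has two properties.

\medskip
(P1) Let $\cG_j$ be generated by $\cR_j$ and the primary variables at times $k\ge j$. Given $R$, the noise before $j$ is independent of $\cG_j$.

\medskip
(P2) Let $\cH$ be generated by all the variables used in the construction except the $U'_k$ and $\zeta_k$. The trajectory $X$, the set of active times, and the matrices $A_k$ at inactive times are $\cH$-measurable. At active times, $A_k=e^{\varepsilon\zeta_k}(M^\sharp+U_k')$.

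\medskip
Fix $K_1$ so that $\|\bB\|_{[-k,-k+1]}\le K_1k$ for all $k\ge1$ with probability at least $\frac12$. For a constant $T_0$, call the block $[j,j+T]$ \emph{marked} if, with $j_0=j+T-1-T_0$,
\begin{itemize}
\item $\|\bB\|_{[j_0-k,j_0-k+1]}\le K_1k$ for $1\le k\le j_0-j$;
\item the $T_0$ unit intervals of $[j_0,j_0+T_0]$ are quiet;
\item $\bR_{j+T-1}\in\Gamma$ and $\kappa_{j+T-1}=1$.
\end{itemize}
This event depends only on $R$ and the primary variables within the block. By Lemma \ref{dec}(i), its probability is at least some $c_1>0$ independent of $N$. By \eqref{est1}, the first condition brings $\cB(0,L_1)$ into a ball whose radius is independent of $N$ and $T_0$. By Lemma \ref{quiet} we can therefore fix $T_0$ so that
\begin{equation}\label{markactive}
[j,j+T]\text{ is marked and }|X_j|\le L_1\quad\Longrightarrow\quad j+T-1\text{ is active}.
\end{equation}

If $[j,j+T]$ is marked, the \emph{system restarted at $j$} is obtained by starting from $y^\sharp+U_{j+T-1}$ at time $j+T$ and generating the later noise by the rules above. It is $\cG_j$-measurable. If $j+T-1$ is active, it coincides with the actual system after time $j+T$.

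\begin{proposition}\label{good}
There are $L_2,L_3$ such that, on an event $\Omega_N$ of probability $1-O(N^{-10})$, the bounds \eqref{bounds} and the following statements hold.

(i) Every interval of length $L_2$ in $[-3N,0]$ contains a marked block, and hence an active time.

(ii) $\|A_{i,k}\|\,\|A_{k,n}\|\le e^{L_3}\|A_{i,n}\|$ for all $-N\le i\le k\le n\le0$.
\end{proposition}

\begin{proof}
(i) Let $\ell=T\lceil\log N\rceil^C$. By Lemma \ref{dec}(ii), outside an event of probability $N^{-20}$, the block at $j$ is marked with conditional probability at least $c_1/2$ given $\cG_{j+T+\ell}$. An interval of length $L_2$ contains $\lceil\log N\rceil^2$ blocks at mutual distance at least $\ell$. By successive conditioning, the probability that none of them is marked is $O(N^{-19})$. Now sum over the intervals.

(ii) Let $i\le u<n$ with $u$ active, and condition on $\cH$ and on all $U'_k,\zeta_k$ except $U_u'$. Then $A_{i,u}$ and $A_{u+1,n}$ are fixed. Taking their top singular vectors, we find fixed unit vectors $w,w'$ with
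\[
\|A_{i,n}\|\ge e^{-\varepsilon}\|A_{u+1,n}\|\,\|A_{i,u}\|\,|\langle w,(M^\sharp+U_u')w'\rangle| .
\]
The scalar product has a bounded density. So, outside an event of probability $O(N^{-11})$, we have $\|A_{i,n}\|\ge N^{-14}\|A_{u+1,n}\|\|A_{i,u}\|$ for all such triples in $[-N,0]$. If $k-i>L_2$, choose an active $u\in[k-L_2,k)$. By \eqref{bounds}, moving the cut from $u$ to $k$ costs at most a factor $e^{2L_1L_2}$. If $k-i\le L_2$, then (ii) follows directly from \eqref{bounds}.
\end{proof}

\begin{corollary}\label{unique}
The adapted invariant measure is unique and ergodic.
\end{corollary}

\begin{proof}
On $\Omega_N$, the variables $X_0$ and $(\xi_k)_{-N/2\le k<0}$ are those of the system restarted at the first marked block after $-N$. That system does not depend on $\mu$. Letting $N\to\infty$, we see that the joint law of $X_0$ and the past noise does not depend on $\mu$ either.

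Now consider an event invariant under the skew product flow. Approximate it by events depending on $X_0$ and the noise before some time $k$, and shift by $-k$. Since the maps are injective, $X_{-k}$ is a function of $X_0$ and the past noise; hence so is the event. If it has positive probability, conditioning on it gives an adapted invariant measure, because $\theta$ is ergodic. By uniqueness its probability is one.
\end{proof}

In particular $\lambda_1=\lim_n S_{-n}/n$ is almost surely constant.

\subsection{Growth of the derivative}

The next lemma is an analogue of Kesten's theorem \cite{kesten} that a stationary sum tending to $+\infty$ has positive drift.

\begin{lemma}\label{kesten}
If $\lambda_1\le0$, then $\E S_{-n}\le C(\log n)^C$ for $n\ge2$, and almost surely $S_{-n}<n^{1/3}$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Put $\mathfrak d(i,k,n)=\log(\|A_{i,k}\|\|A_{k,n}\|/\|A_{i,n}\|)\ge0$. For large $C$, the variable
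\[
\Lambda=\sup_{i\le0\le n}\big(\mathfrak d(i,0,n)-(\log(2+n-i))^C\big)_+
\]
is integrable. Indeed, by stationarity and Proposition \ref{good}(ii), the terms with $n-i=N$ vanish outside an event of probability $O(N^{-10})$, and their maximum has $L^2$ norm $O(N)$.

Let $G$ be an event of positive probability, and let $-\tau_k$ be the $k$-th negative integer time at which the orbit of the skew product visits $G$. The induced map preserves $\bP_G=\bP(\cdot|G)$, and $\E_G\tau_k\le k/\bP(G)$ by Kac's lemma. Put $a_k=\E_GS_{-\tau_k}$. By the integrability of $\Lambda$ and Jensen's inequality,
\[
a_{2k}=2a_k-\E_G\,\mathfrak d(-\tau_{2k},-\tau_k,0)\ge2a_k-C_G(\log k)^C,\qquad k\ge2 .
\]
Iterating, $2^{-r}a_{2^rk}\ge a_k-C_G'(\log k)^C$ for all $r$. By Kingman's theorem, the left side tends to $k\lambda_1\E_G\tau_1\le0$. Hence $a_k\le C'_G(\log k)^C$.

Taking for $G$ the whole space gives the first claim. If the second fails, then $G=\{S_{-n}\ge n^{1/3}\text{ for all }n\ge n_0\}$ has positive probability for some $n_0$. But then $a_k\ge k^{1/3}$ for $k\ge n_0$, a contradiction.
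\end{proof}

By (P2), $S_n$ is the sum of $\varepsilon\sum\zeta_k$, taken over the active $k\in[n,0)$, and of a term that does not depend on the signs. We need two estimates for a sum $\Sigma$ of $r$ independent fair signs. For all real $x$, all large $N$ and $1\le\Delta\le\sqrt r/\log N$,
\begin{equation}\label{signs}
\bP(x\le\Sigma\le x+\Delta)\le C\Delta/\sqrt r,\qquad\bP(\Sigma\le x)\le2\,\bP(\Sigma\le x-\Delta)+N^{-20}.
\end{equation}
The first is standard. For the second, Hoeffding's inequality lets us discard $|\Sigma|>7\sqrt{r\log N}$. In the remaining range, a step of size two changes the binomial weights by a factor $1+O(\sqrt{\log N/r})$, and $\lceil\Delta/2\rceil$ steps change them by a factor $1+o(1)$. The same bound holds with strict inequalities.

Define the events
\[
F_N=\Big\{\min_{N/2\le n\le N}S_{-n}\le N^{1/3}\Big\},\qquad F_N^-=\Big\{\min_{N/2\le n\le N}S_{-n}\le-N^{1/3}\Big\}.
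\]

\begin{lemma}\label{descent}
We have $\bP(F_N\setminus F_N^-)\le N^{-1/7}$ for large $N$. If $\lambda_1\le0$, then $\bP(F_N^-)\ge N^{-2}$ for large $N$, and almost surely $F_{2^r}$ occurs for infinitely many $r$.
\end{lemma}

\begin{proof}
Outside an $\cH$-measurable event of probability $O(N^{-10})$, there are at least $N/(4L_2)$ active times in $[-N/2,0)$. Condition on $\cH$, the $U_k'$, and all signs except those at these times. The minimum is then a constant plus $\varepsilon\Sigma$. So \eqref{signs} gives the first claim, and also $\bP(F_N)\le2\bP(F_N^-)+O(N^{-10})$.

Let $\lambda_1\le0$ and $\pi=\bP(S_{-N}\le N^{1/3})$. Since $\|S_{-N}\|_{L^2}\le CN$, Lemma \ref{kesten} gives
\[
C(\log N)^C\ge(1-\pi)N^{1/3}-CN\sqrt\pi .
\]
Hence $\bP(F_N)\ge\pi\ge cN^{-4/3}$. The last claim also follows from Lemma \ref{kesten}.
\end{proof}

\subsection{Singleton attractors}

Call $n\in[-N,0]$ a \emph{record} if $S_n\le S_k$ for all $k\in[n,0]$. It is \emph{deep} if in addition $S_n\le-\frac12N^{1/3}$. Call $j\in T\Z\cap[-2N,-T]$ a \emph{gate} if the block $[j,j+T]$ is marked and, in the system restarted at $j$, the ball $\cB(y^\sharp+U_{j+T-1},e^{-L_4})$ at time $j+T$ is mapped at time $0$ to a set of diameter at most $\exp(-N^{1/4})$. The event that $j$ is a gate belongs to $\cG_j$.

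\begin{lemma}\label{gate}
We can choose $L_4$ and $L_5$ so that the following hold.

(i) On $\Omega_N$, for every deep record $n$ there is a gate in $[n-L_2,n]$.

(ii) Suppose that $j$ is a gate and $|X_j|\le L_1$. If $X_j\in\cK$ and $\diam\cK\le e^{-L_5}$, then $f_{-1}\circ\dots\circ f_j(\cK)$ has diameter at most $\exp(-N^{1/4})$.
\end{lemma}

\begin{proof}
(i) We may assume $L_3\ge L_1$ and $e^{L_3}\ge4N$. Let $X_k+w_k$ be a trajectory with $|w_n|\le e^{-5L_3}$. As long as $|w_i|\le1$,
\[
w_k=A_{n,k}w_n+\sum_{i=n}^{k-1}A_{i+1,k}r_i,\qquad|r_i|\le e^{L_1}|w_i|^2 .
\]
By Proposition \ref{good}(ii), $\|A_{i,k}\|\le e^{L_3+S_i-S_k}$. Also $S_{i+1}\le S_i+L_1$. Hence $u_k=e^{S_k-S_n}|w_k|$ satisfies
\[
u_k\le e^{L_3}|w_n|+e^{L_3+2L_1}\sum_{i=n}^{k-1}e^{S_n-S_i}u_i^2 .
\]
Since $n$ is a record, $e^{S_n-S_i}\le1$ and $|w_k|\le u_k$. By induction, $u_k\le2e^{L_3}|w_n|\le1$ for all $k\le0$. In particular $|w_0|\le e^{S_n}\le\exp(-\frac12N^{1/3})$.

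The interval $[n-L_2,n]$ contains a marked block $[j,j+T]$, and the system restarted there is the actual one. Put $L_4=5L_3+L_1L_2$. By \eqref{bounds}, the ball $\cB(X_{j+T},e^{-L_4})$ is mapped into $\cB(X_n,e^{-5L_3})$. So $j$ is a gate.

(ii) By \eqref{markactive}, the time $j+T-1$ is active. So the restarted system is the actual one, and $\|\bB\|\le K_1T+C$ on every unit interval of the block. By Lemma \ref{est}, the solution map over the block has Lipschitz constant at most $\exp((\log N)^C)$ on $\cB(X_j,1)$. Choose $L_5$ accordingly.
\end{proof}

Part (ii) does not require $\Omega_N$. This matters in the first use of the records, which involves events much less likely than the complement of $\Omega_N$.

\begin{proposition}\label{cheap}
Let $\lambda_1\le0$. For every large $N$ there is an integer $n\le3N$ such that
\[
\bP\Big(\diam\varphi(n,\omega)\cB(0,N)\le\exp(-N^{1/4})\Big)\ge\exp\big(-(\log N)^C\big).
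\]
\end{proposition}

\begin{proof}
On $F_N^-$, a minimizer of $S$ over $[-N,0]$ is a deep record. By Lemmas \ref{descent} and \ref{gate}(i), some deterministic $j$ is a gate with probability at least $N^{-4}$.

By Lemma \ref{quiet}, there is an integer $t\le(\log N)^C$ such that $t$ quiet intervals send $\cB(0,N)$ to a subset of $\cB(0,L_1)$ of diameter at most $e^{-L_5}$. Let $E$ be the event that $\rho_{j-t}\le N$ and all unit intervals of $[j-t,j]$ are quiet. By \eqref{smallball} and Lemma \ref{dec}(i), $\bP(E)\ge\exp(-Ct^C)$. By (P1) and Lemma \ref{dec}(i) again,
\[
\bP(E\cap\{j\text{ is a gate}\})\ge\big(\bP(E)N^{-4}\big)^{1/\vartheta}\ge\exp\big(-(\log N)^C\big).
\]
On this event, start $\cB(0,N)$ at time $j-t$. Its image at time $j$ contains $X_j$, and Lemma \ref{gate}(ii) applies to it. The claim follows by stationarity, with $n=|j|+t$.
\end{proof}

We now use the records a second time.

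\begin{theorem}\label{singleton}
If $\lambda_1\le0$, then $\cA(\omega)$ is almost surely a singleton.
\end{theorem}

\begin{proof}
We show that
\begin{equation}\label{goal}
\bP\big(F_N^-\cap\{\diam\cA>\exp(-N^{1/4})\}\big)\le C(\log N)^{-2}.
\end{equation}
This suffices. Indeed, by Lemma \ref{descent} the same bound then holds for $F_N$, and it is summable along $N=2^r$. Since $F_{2^r}$ occurs infinitely often, the Borel--Cantelli lemma gives $\diam\cA=0$.

\medskip
{\bf Step 1.} \emph{Unfavorable times are sparse.} Apply Proposition \ref{cheap} with $t=L_1+L_5^4$ in place of $N$, and let $n_*\le3t$ be the integer it provides. Let $E_j$ be the event that the solution map over $[j-n_*,j]$ sends $\cB(0,t)$ to a set of diameter at most $e^{-L_5}$. Then
\[
\bP(E_j)\ge\exp\big(-(\log\log N)^C\big).
\]
On $\Omega_N$ the attractor at time $j-n_*$ lies in $\cB(0,t)$. So Lemma \ref{gate}(ii) shows that
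\begin{equation}\label{success}
\Omega_N\cap E_j\cap\{j\text{ is a gate}\}\subset\{\diam\cA\le\exp(-N^{1/4})\}.
\end{equation}
Put $\beta=\exp(-\sqrt{\log N})$. Call $j\in T\Z\cap[-2N,0]$ \emph{bad} if $\bP(E_j|\cR_j)<\beta$.

Let $\ell=Tn_*\lceil\log N\rceil^C$. By Lemma \ref{dec}(ii), $\bP(E_j|\cR_{j+\ell})\ge\frac12\bP(E_j)$ outside an exceptional event in $\cR_{j+\ell}$ of probability at most $N^{-20}$. Off that event, the conditional form of Lemma \ref{dec}(i) shows that $\pi=\bP(j\text{ is bad}\,|\cR_{j+\ell})$ satisfies
\[
\beta\pi\ge\bP(E_j\cap\{j\text{ is bad}\}|\cR_{j+\ell})\ge\big(\tfrac12\bP(E_j)\,\pi\big)^{1/\vartheta}.
\]
Hence $\pi\le\exp(-c\sqrt{\log N})$.

Let $M$ be any fixed power of $\log N$, rounded up. Consider one residue class modulo $\ell$ within an interval of length $2M$. By successive conditioning, the probability that it contains $T$ bad times, none of them exceptional, is at most $(3Me^{-c\sqrt{\log N}})^T\le N^{-20}$. Therefore, with probability $1-O(N^{-10})$,
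\begin{equation}\label{sparse}
\text{every interval of length $2M$ contains at most $\ell T$ bad times.}
\end{equation}
The bound $\ell T$ does not depend on $M$.

Call $n$ \emph{spoiled} if $[n-L_2,n]$ contains a bad time. If $M\ge L_2$ and \eqref{sparse} holds, an interval of length $M$ contains at most $L_6=(L_2+1)\ell T$ spoiled times. We now put
\[
\Delta=4L_1L_6(\log N)^2,
\]
and fix $M\geq L_2$ so large that $\Delta/\varepsilon\le\sqrt{M/(2L_2)}/\log N$.

\medskip
{\bf Step 2.} \emph{Many deep records are not spoiled.} Put $Y_n=-\min_{n\le k\le0}S_k$. If $Y_n>Y_{n+1}$, then $n$ is a record and $Y_n=-S_n$; on $\Omega_N$ we also have $Y_n-Y_{n+1}\le L_1$. Divide $[-N,0)$ into the windows $I_i=[-iM,-(i-1)M)\cap[-N,0)$. For $i\ge2$, put $y_i=Y_{-(i-2)M}$ and
\[
C_i=\Big\{y_i\le N^{1/3},\ \min_{I_i}S<-y_i\Big\},\qquad C_i^+=\Big\{y_i\le N^{1/3},\ \min_{I_i}S<-y_i-\Delta\Big\}.
\]
Condition on $\cH$, the $U_k'$, and all signs except those at the active times of $I_{i-1}$. Then $y_i$ is fixed, and $\min_{I_i}S$ is a constant plus $\varepsilon\Sigma$. Outside an $\cH$-measurable event of probability $O(N^{-10})$, the sum $\Sigma$ has at least $M/(2L_2)$ terms. So \eqref{signs} gives
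\[
\bP(C_i)\le2\,\bP(C_i^+)+O(N^{-10}).
\]
On $C_i^+$ we have $y_{i'}>y_i+\Delta$ for all $i'\ge i+2$. Hence at most $2(N^{1/3}/\Delta+1)$ of the events $C_i^+$ can occur. It follows that $\sum_i\bP(C_i)\le5N^{1/3}/\Delta$.

Suppose that $I_i$ contains a time $n$ with $Y_{n+1}\le N^{1/3}$ and $Y_n>Y_{n+1}$. Then either $i=1$ or $C_i$ occurs. By Markov's inequality, with probability $1-O((\log N)^{-2})$ there are at most $(\log N)^2N^{1/3}/\Delta$ such windows. If $\Omega_N$ and \eqref{sparse} also hold, the spoiled times in these windows increase $Y$ by at most
\[
(\log N)^2\frac{N^{1/3}}{\Delta}\,L_6L_1=\frac14N^{1/3}
\]
in total. On $F_N^-$, the function $Y$ passes from $\frac12N^{1/3}$ to $N^{1/3}$, and it does so at deep records. So at least $N^{1/3}/(4L_1)$ deep records are not spoiled. By Lemma \ref{gate}(i), each of them has within distance $L_2$ a gate that is not bad.

Let $j_1$ be the largest gate that is not bad. Let $j_{i+1}$ be the largest such gate with $j_{i+1}\le j_i-n_*-T$, and put $k=\lceil N^{1/4}\rceil$. We have proved that
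\begin{equation}\label{many}
\bP\big(F_N^-\cap\{j_k\text{ does not exist}\}\big)\le C(\log N)^{-2}.
\end{equation}

\medskip
{\bf Step 3.} \emph{One of the gates is used.} The event $\{j_i=j\}$ belongs to $\cG_j$. Let $Q_i$ be the event that $j_i$ exists and that none of $E_{j_1},\dots,E_{j_{i-1}}$ occurs for the noise of the system restarted at $j_i$. This makes sense because these events concern the noise after $j_i+T$. Moreover $Q_i\cap\{j_i=j\}\in\cG_j$. On this set $j$ is not bad, so by (P1)
\[
\bP(E_j|\cG_j)=\bP(E_j|\cR_j)\ge\beta .
\]
On $\Omega_N$ every restarted system agrees with the actual one, so $Q_{i+1}\cap\Omega_N\subset Q_i\setminus E_{j_i}$. Consequently
\[
\bP(Q_{i+1})\le(1-\beta)\,\bP(Q_i)+O(N^{-10}).
\]
Since $\beta k\ge N^{1/5}$ for large $N$, we get $\bP(Q_k)=O(N^{-9})$.

Finally, suppose that $\Omega_N$ holds, $j_k$ exists, and $\diam\cA>\exp(-N^{1/4})$. By \eqref{success}, none of the $E_{j_i}$ occurs, so $Q_k$ holds. Together with \eqref{many}, this proves \eqref{goal}.
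\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The attractor was constructed in \eqref{attr}, and the claims on the invariant measure are Corollary \ref{unique}. Theorem \ref{singleton} gives the singleton in (i). Pullback convergence is the defining property of $\cA$, and it implies forward convergence in probability because $\theta$ preserves $\bP$.

Let $\lambda_1>0$. By \eqref{est2}, the $C^2$ norm of $w\mapsto f_0(X_0+w)-X_1$ on the unit ball has an integrable logarithm. The local unstable manifold theorem \cite[Theorem 6.1]{ruelle} then gives, almost surely, a backward orbit $(y_{-n})_{n\ge0}$ with $y_0\ne X_0$ and $|y_{-n}-X_{-n}|\to0$. For large $n$, the point $y_{-n}$ lies in the tempered ball $\cB(0,\rho_{-n}+1)$, so $y_0\in\cA$. Thus the connected set $\cA$ contains two distinct points.
\end{proof}

\begin{corollary}\label{cont}
Let $\lambda_1\le0$ for the pair $(b,g)$. Let $b_n\to b$ locally uniformly, where the pairs $(b_n,g)$ satisfy $({\bf H}_1)$ with common $c_0,C_0,\iota$. Then their attractors $\cA_n(\omega)$ converge to $\{a(\omega)\}$ almost surely, even if their top exponents are positive.
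\end{corollary}

\begin{proof}
The radius $\rho$ can be taken independent of $n$. So $\cA_n(\omega)\subset\varphi_n(k,\theta_{-k}\omega)\cB(0,\rho_{-k})$ for every $k$, where $\varphi_n$ is the flow for $b_n$. These flows converge to $\varphi$ uniformly on compact sets. Let $n\to\infty$, and then $k\to\infty$ in \eqref{attr}.
\end{proof}

\begin{remark}\label{examples}
(i) \emph{Contracting drifts.} Let $b(y)=Ay+f(y)$, where $f$ is smooth with Lipschitz constant $C_f$ and $D^2f$ has polynomial growth. Assume, as in \cite{duc19}, that $\|e^{At}\|\le C_Ae^{-\lambda_At}$ with $\lambda_A>C_AC_f$. Then $\|(i\tau-A)^{-1}\|\le C_A/\lambda_A<1/C_f$ for all real $\tau$. The bounded real lemma \cite{zdg} gives a positive definite $Q$ with $A^\top Q+QA+Q^2+C_f^2I<0$. In the scalar product defined by $Q$, the field $-b$ is strongly monotone. So, after a linear change of coordinates, (${\bf H}_1$) holds and (${\bf H}_2$) holds with $v=0$.

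For $g\in C_b^\infty$ satisfying (${\bf H}_3$), Theorem \ref{main} thus replaces the smallness condition of \cite{duc19} by a necessary and sufficient one. Condition (${\bf H}_3$) holds, for instance, if the columns of $g$ include nonzero multiples of $\partial_i$, $\sin(y_j)\partial_i$ and $\cos(y_j)\partial_i$ for all $i,j$. We do not treat the unbounded linear $g$ that is also considered in \cite{duc19}.

(ii) \emph{The Hopf equation.} On $\R^2=\mathbb C$, consider
\[
dz=(\alpha_0z-\beta_0|z|^2z)\,dt+\sigma\,dB,\qquad\alpha_0,\beta_0\in\mathbb C,\quad\operatorname{Re}\beta_0>0,\quad\sigma>0 .
\]
Condition (${\bf H}_1$) holds with $\iota=0$. For (${\bf H}_2$), take $\sigma v=u^3$ with $u>0$ large. Putting $z=uw$ and rescaling time, we obtain $\dot w=1-\beta_0|w|^2w+u^{-2}\alpha_0w$. Without the last term this equation has one equilibrium, where the Jacobian has trace $-4|w|^2\operatorname{Re}\beta_0$ and determinant $3|\beta_0|^2|w|^4$. Its orbits are bounded and its divergence is negative for $w\neq0$. By the theorems of Bendixson and Poincar\'e--Bendixson, the equilibrium is a global sink, and this persists for large $u$.

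For (${\bf H}_3$), note that $\cL$ is a Lie algebra containing all partial derivatives of $b$ of positive order. The third derivatives span the constant fields. The second derivatives span $\beta_0z$, $\beta_0\bar z$ and $i\beta_0\bar z$, which generate all linear fields.

So for every $H\in(\frac13,1)$ and all parameter values, the attractor is a singleton exactly when $\lambda_1\le0$. For $H=\frac12$, the exponent is negative for small shear \cite{delr}, and positive for large shear and suitable noise \cite{ce}. Theorem \ref{main} also decides the threshold between these two regimes.
\end{remark}

\end{document}
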